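\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\mm}{\mathfrak m}

\title{Natural boundaries of nonlinear twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\bigskip

A nonlinear twist of an $L$-function $\sum a(n)n^{-s}$ is a series
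$$\sum_{n\ge 1}a(n)e(f(n))n^{-s},\qquad e(x)=e^{2\pi i x},$$
where $f(x)$ is a real linear combination of positive powers of $x$.
Kaczorowski and Perelli \cite{KP2}, \cite{KP3} proved that for an
$L$-function of degree $d$ in the extended Selberg class the twist continues
meromorphically to $\C$ if all exponents in $f$ are at most $1/d$. They also
treated the special $f$ that can be brought into this range by adding integer
polynomials and applying a duality which comes from the functional equation.
For other $f$ the problem of continuation has been open, as far as we know
even for $\sum e(\al n^2)n^{-s}$ with irrational $\al$.

We solve this problem for all $L$-functions of degree one and all
$f(x)=\al x^2+\be x$. The twist is meromorphic in $\C$ exactly when $\al$ is
rational, or $\al$ is quadratic and $\be\in\Q(\al)$. In all other cases it has
a natural boundary, which we locate. We also show that for every $\la>1$ the
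twist by $\al x^\la+\be x$ has the critical line as a natural boundary for
almost all $(\al,\be)$, and that the twist by $\al x^\la$ has a natural
boundary for a residual set of $\al$. Thus in degree one the bound $1/d$ is
sharp, and no larger exponent is exempt. We do not classify individual twists
with $\la\ne2$, and we do not treat the range $1/d<\la\le1$.

The convergence of $\sum e(\al n^2+\be n)n^{-s}$ was studied by Hardy and
Littlewood \cite{HL1} and by Rivoal and Seuret \cite{RS}. The model for our
dichotomy is the series $\sum(\{n\al\}-\frac12)n^{-s}$. Hecke \cite{He}
continued it for quadratic $\al$ by means of units, and Hardy and Littlewood
\cite{HL2} found a natural boundary for well approximable $\al$. We use the
interpretation of theta sums through the Heisenberg group (see Cartier
\cite{Ca} and Marklof \cite{Ma}). The idea of detecting a natural boundary
from limits of translates goes back to Szeg\H{o} and to Agmon \cite{Ag}, and
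was developed for power series by Breuer and Simon \cite{BS}.

\section{Main result}

\subsection{Gauss sums and the abscissa $\si_0$}
Let $a:\Z\to\C$ be a non-zero function with period $r$. By \cite{KP1}, every
function of degree one in the extended Selberg class has such coefficients
after a vertical shift of $s$. For real $\al,\be$ we set
$$Z(s)=\sum_{n\ge1}a(n)e(\al n^2+\be n)n^{-s},\qquad \re s>1.$$

For a pair of rational numbers $(\al',\be')$ let $g=g(\al',\be')$ be the mean
value of the periodic sequence $a(n)e(\al'n^2+\be'n)$, and let $q$ be the
denominator of $\al'$. Expanding $a$ in additive characters and using the
standard bound for quadratic Gauss sums, we get
\begin{equation}\label{gauss}
g\ll q^{-1/2},\qquad g=0\ \text{ unless }\ qr\be'\in\Z.
\end{equation}
When $\al$ is irrational we attach to such a pair the numbers
$$\eps=\al-\al',\qquad \de=\be-\be',\qquad H=(|\eps|^{1/2}+|\de|)^{-1},$$
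and we define
$$K(\si)=\sup_{(\al',\be')\in\Q^2}|g|H^{1-\si},\qquad
\si_0=\inf\{\si\in[\tfrac12,1]:\ K(\si)<\infty\}.$$
Since $g$ is bounded, $K(\si)$ is finite for $\si=1$ and for
$\si_0<\si\le1$. If $\al$ has irrationality exponent $\mu$, then
(\ref{gauss}) gives $\si_0\le1-1/\mu$. So $\si_0=\frac12$ for almost all
$\al$ and, by Roth's theorem, for all algebraic irrational $\al$.

We call a vertical line a {\it natural boundary} of a function holomorphic to
its right if the function has no meromorphic continuation to a neighborhood of
any point of the line.

\subsection{Formulation of the main theorem}

{\it
Let $a$ be a non-zero periodic function and let $\al,\be$ be real numbers.

\noindent
(i) If $\al$ is rational, then $Z(s)$ is meromorphic in $\C$.

\noindent
(ii) If $\al$ is a quadratic irrational and $\be\in\Q+\Q\al$, then $Z(s)$ is
meromorphic in $\C$. Its poles are simple, and for some $y_0\in\R$ and $T>0$
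they are among the points
$$\tfrac12-j+i\left(y_0+2\pi m/T\right),\qquad j\in\Z_{\ge0},\ m\in\Z.$$

\noindent
(iii) In all other cases $Z(s)$ is holomorphic for $\re s>\si_0$, and the line
$\re s=\si_0$ is its natural boundary.
}

\subsection{Proof}
For rational $\al$ the series is a finite linear combination of the Lerch
series $\sum e(\gamma n)n^{-s}$, which proves (i). From now on $\al$ is
irrational.

\medskip
\noindent{\it Step 1. Smoothed sums.}
For $w\in C_c^\infty(0,1)$ put
$$\theta_w(t)=\sum_{n\ge1}a(n)e(\al n^2+\be n)w(ne^{-t}),\qquad
\wt w(s)=\int_0^\infty w(x)x^{s-1}dx.$$
Then $\theta_w(t)=0$ for $t\le0$, and for $\re s>1$
\begin{equation}\label{laplace}
Z(s)\wt w(s)=\int_0^\infty\theta_w(t)e^{-st}dt.
\end{equation}
The entire functions $\wt w$ have no common zero, so continuing $Z$ is the
same as continuing all these integrals.

Fix $\al'\in\Q$ and put $N=e^t$. Expanding $a(n)e(\al'n^2)$ in characters and
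applying the Poisson formula we get
\begin{equation}\label{poisson}
\theta_w(t)=\sum_{\be'\in\frac1{qr}\Z}g(\al',\be')\,I(N,\eps,\be-\be'),
\end{equation}
where $I(N,\eps,\de)=\int w(x/N)e(\eps x^2+\de x)dx$. Let $Y=1+|\eps|N^2$.
For every $k\ge0$ one has
\begin{equation}\label{osc}
I(N,\eps,\de)\ll_{w,k} NY^{-1/2}\left(1+N|\de|/Y\right)^{-k}.
\end{equation}
For $N|\de|\le4Y$ this follows from the trivial bound and the second
derivative test. For $N|\de|>4Y$ it follows by repeated integration by parts.

We claim that
\begin{equation}\label{upper}
\theta_w(t)\ll K(\si)e^{\si t}\qquad(\tfrac12\le\si\le1),
\end{equation}
with a constant depending only on $w$ and $r$. Let $N\ge1$. By Dirichlet's
theorem we can choose $\al'$ with $q\le N$ and $|\eps|\le1/(qN)$, so that
$Y\le2N/q$. Then the numbers $x=N\de/Y$ occurring in (\ref{poisson}) form an
arithmetic progression with difference at least $1/(2r)$. Also
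$H^{-1}\le Y(1+|x|)/N$. By (\ref{osc}) with $k=3$, the corresponding term of
(\ref{poisson}) is
$$\ll K(\si)\left(\frac{Y(1+|x|)}{N}\right)^{1-\si}\frac{NY^{-1/2}}{(1+|x|)^3}
\le \frac{K(\si)N^\si}{(1+|x|)^{2}}.$$
Summing over $x$ we get (\ref{upper}). In particular, $Z$ is holomorphic for
$\re s>\si_0$.

\medskip
\noindent{\it Step 2. Two lemmas on Laplace transforms.}

\begin{lem}\label{window}
Let $\theta$ be a continuous function which vanishes for $t\le0$ and is
$O(e^{2t})$. Let $\re s_0\ge\frac12$. Assume that
$F(s)=\int\theta(t)e^{-st}dt$ converges absolutely for $\re s>\re s_0$ and
continues holomorphically to a neighborhood of $s_0$. Fix $0<c\le\frac13$ and
put
$$P(s,T)=\int_{-cT}^{cT}\theta(T+\tau)e^{-s(T+\tau)}e^{-4\tau^2/(c^2T)}d\tau.$$
Then there is $\rho>0$ such that $P(s,T)=O(e^{-\rho T})$ as $T\to\infty$ for
all $s$ close to $s_0$.
\end{lem}

\begin{proof}
For $|\tau|>cT$ we have $4\tau^2/(c^2T)\ge3T+3|\tau|$. So extending the
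integral to $\R$ changes it by $O(e^{-T})$. By Fourier inversion for the
Gaussian, the extended integral equals
$$\frac{c}{4i}\sqrt{\frac T\pi}\int F(z)e^{TQ(z-s)}dz,\qquad
Q(z)=z+\frac{c^2z^2}{16},$$
taken over any vertical line to the right of $s_0$.

Choose $h\le1$ such that $F$ is holomorphic on the closed square with center
$s_0$ and side $2h$, and put $h'=c^2h^2/64$. Start from the line
$\re(z-s_0)=h'$ and push its part with $|\im(z-s_0)|\le h$ to
$\re(z-s_0)=-h'$, adding two horizontal segments. The function $F$ is bounded
on the new contour. On the displaced part $\re Q(z-s_0)\le-h'/2$. On the rest
of the contour $y=\im(z-s_0)$ satisfies $|y|\ge h$, and
$\re Q(z-s_0)\le-c^2y^2/32$. Both inequalities persist, with smaller
constants, when $Q(z-s_0)$ is replaced by $Q(z-s)$ with $s$ close to $s_0$.
\end{proof}

\begin{lem}\label{gap}
Let $f$ be a bounded continuous function on $\R$ such that
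$f(\tau)=O(e^{\tau})$ as $\tau\to-\infty$. If the Fourier transform of $f$
vanishes on an open interval, then $f=0$.
\end{lem}

\begin{proof}
The function $\int f(\tau)e^{-z\tau}d\tau$ is holomorphic for $0<\re z<1$. Its
distributional boundary value on the imaginary axis is the Fourier transform
of $f$. By the reflection principle this function vanishes identically.
\end{proof}

To prove (iii) we assume that the line $\re s=\si_0$ is not a natural
boundary and look for a contradiction. Since poles are isolated, $Z$ is then
holomorphic near a segment $\si_0+iJ$, where $J$ is a compact interval of
positive length. Let $\Psi$ be the space of functions
$\psi(\tau)=\int\psi_0(y)e^{-iy\tau}dy$ with $\psi_0$ smooth and supported in
$J$. For $\psi\in\Psi$ and $\si>\si_0$, formula (\ref{laplace}) gives
\begin{equation}\label{parseval}
\int\theta_w(T+\tau)e^{-\si(T+\tau)}\psi(\tau)d\tau
=\int_J\psi_0(y)e^{iyT}(Z\wt w)(\si+iy)dy.
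\end{equation}

\medskip
\noindent{\it Step 3. The case $K(\frac12)=\infty$.}
Consider any sequence of rational pairs with $H/q\to\infty$, and put
$T=\log H$. We have $|\eps H^2|^{1/2}+|\de H|=1$. So after passing to a
subsequence we may assume that $(\eps H^2,\de H)\to(\eps_*,\de_*)\ne(0,0)$.
Choose $w$ with
$$\int w(x)dx=0,\qquad \int w(x)e(\eps_*x^2+\de_*x)dx\ne0.$$
The functions $\phi(\tau)=I(e^\tau,\eps H^2,\de H)$ converge pointwise to
$\phi_*(\tau)=I(e^\tau,\eps_*,\de_*)$, and $\phi_*(0)\ne0$. Uniformly along
the sequence,
\begin{equation}\label{profile}
\phi(\tau)\ll\min(e^{2\tau},e^{\tau/2}).
\end{equation}
For $\tau\le0$ this follows from $\int w=0$. For $\tau\ge0$ it follows from
(\ref{osc}) with $k=\frac12$, because
$1+|\eps H^2|e^{2\tau}+|\de H|e^\tau\ge e^\tau$.

Now apply (\ref{poisson}) with $N=He^\tau$. The term corresponding to our pair
is $gH\phi(\tau)$. Once $H\ge2qr$, we have
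$|\be-\be'-j/(qr)|\ge|j|/(2qr)$ for all integers $j\ne0$. Moreover,
$Y/N\le2e^{|\tau|}/H$. Hence (\ref{gauss}) and (\ref{osc}) give, for every
$k\ge2$,
\begin{equation}\label{major}
\theta_w(T+\tau)=gH\phi(\tau)
+O\left(q^{-1/2}He^{|\tau|}\bigl(qe^{|\tau|}/H\bigr)^k\right).
\end{equation}

Suppose first that $\si_0>\frac12$. By the definition of $\si_0$ there is a
sequence of pairs with $H\to\infty$ and $|g|=H^{\si_0-1+o(1)}$. Fix
$0<c\le\frac13$ with $2-2\si_0<1-2c$. By (\ref{gauss}) we have $q\le H^{1-2c}$
for large $H$. So the above applies, and for $|\tau|\le cT$ the error in
(\ref{major}) is smaller than any power of $H$. By (\ref{profile}) the
function
$$\Phi(s)=\int\phi_*(\tau)e^{-s\tau}d\tau$$
is holomorphic for $\frac12<\re s<2$, and it is not identically zero. Pick
$s_0\in\si_0+iJ$ with $\Phi(s_0)\ne0$. For $\theta=\theta_w$, dominated
convergence gives
$$P(s_0,T)=gH^{1-s_0}\left(\Phi(s_0)+o(1)\right)+O(H^{-1}).$$
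Thus $|P(s_0,T)|=e^{o(T)}$ along our sequence, contrary to
Lemma~\ref{window}.

Suppose now that $\si_0=\frac12$. Then $K(\si)$ is finite for $\si>\frac12$
and tends to infinity as $\si\to\frac12$. Let $\si$ run through a sequence
decreasing to $\frac12$, and for each $\si$ choose a pair with
$|g|H^{1-\si}\ge K(\si)/2$. Then $H\to\infty$ and $|g|H^{1/2}\to\infty$, so
$H/q\to\infty$ by (\ref{gauss}). With a subsequence and $w$ chosen as above,
consider the functions
$$\tau\mapsto\frac{\theta_w(T+\tau)e^{-\si(T+\tau)}}{gH^{1-\si}}.$$
They are uniformly bounded by (\ref{upper}). For fixed $\tau$ the error in
(\ref{major}) is $o(H^{1/2})$, and hence $o(|g|H)$. So they converge pointwise
to $f(\tau)=e^{-\tau/2}\phi_*(\tau)$. The right-hand side of (\ref{parseval})
stays bounded, while $|g|H^{1-\si}\to\infty$. Therefore $\int f\psi=0$ for all
$\psi\in\Psi$. By (\ref{profile}) and Lemma~\ref{gap} we get $f=0$, which is
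false.

\medskip
\noindent{\it Step 4. Symmetries of the coefficient sequence.}
Consider the following unitary operators on $L^2(\R)$. They also act on
Schwartz functions and on tempered distributions.
\begin{itemize}
\item $A_t$ is the dilation $\varphi(x)\mapsto e^{t/2}\varphi(e^tx)$;
\item $B(\eps,\de)$ is multiplication by $e(\eps x^2+\de x)$;
\item $C(y,z)$ is the Fourier multiplier $e(y\xi^2+z\xi)$;
\item $W(p,\xi)$ is the operator
$\varphi(x)\mapsto e(\xi x-p\xi/2)\varphi(x-p)$.
\end{itemize}
All parameters here are arbitrary real numbers. We have
$$W(p,\xi)W(p',\xi')=e\bigl(\tfrac12(\xi p'-p\xi')\bigr)W(p+p',\xi+\xi')$$
and
\begin{equation}\label{conj}
\begin{aligned}
A_tB(\eps,\de)A_{-t}&=B(e^{2t}\eps,e^t\de),\\
A_tC(y,z)A_{-t}&=C(e^{-2t}y,e^{-t}z),\\
A_tW(p,\xi)A_{-t}&=W(e^{-t}p,e^t\xi),\\
C(y,z)W(p,\xi)C(y,z)^{-1}&=e(z\xi)W(p-2y\xi,\xi).
\end{aligned}
\end{equation}

Let $\G$ be the group generated by these operators and by the scalars of
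modulus one. We write $\doteq$ for equality up to such a scalar. Recall (see
\cite[Ch.~4]{Fo}) that $\G$ modulo scalars is the group
$G=\SL_2(\R)\ltimes\R^2$, with the $W(v)$ as translations. Moreover,
$UW(v)U^{-1}\doteq W(L_Uv)$, where $L_U\in\SL_2(\R)$ is the linear part of
$U$. The products $A_tB(\eps,\de)C(y,z)$ with small parameters give a chart of
$G$ at the identity.

Put
$$D_0=\sum_{n\in\Z}e(\al n^2+\be n)\de_n,\qquad
D=\sum_{n\in\Z}a(n)e(\al n^2+\be n)\de_n,$$
where $\de_n$ is the Dirac mass at $n$. Then
\begin{equation}\label{flow}
\lan A_tD,w\ran=e^{-t/2}\theta_w(t).
\end{equation}
Let $\La=\Z(0,1)+\Z(1,2\al)$, a lattice of covolume one. We have
$W(0,1)D_0=D_0$ and $W(1,2\al)D_0=e(-\be)D_0$. Hence
$$W(v)D_0=\chi(v)D_0,\qquad \chi(v)=\pm e(-\be p)\qquad
\text{for } v=(p,\xi)\in\La.$$
These equations determine $D_0$ up to a constant. Indeed, the one for $(0,1)$
forces a distribution to be a sum of masses at the integers, and the one for
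$(1,2\al)$ is a recursion for the masses. Applying a suitable $W(v)$ with
$v\in\R^2$ multiplies the two eigenvalues by any given numbers of modulus one.
So a joint eigendistribution of $W(\La)$ with eigenvalues of modulus one is
determined by its eigenvalues up to a constant, and is a multiple of some
$W(v)D_0$.

We can write $D=\sum_{j=0}^{r-1}c_jW(0,1/r)^jD_0$ with constants $c_j$. Hence
$D$ is an eigendistribution of $W(r\La)$. It follows that
\begin{equation}\label{support}
\text{for $U\in\G$ the distribution $UD$ does not vanish on $(0,\infty)$.}
\end{equation}
Indeed, $UD$ is a non-zero eigendistribution of $W(rL_U\La)$, so its support
is invariant under a non-zero translation.

Let $\Ga_0$ be the group of $U\in\G$ with $L_U\La=\La$ and $UD_0\in\C D_0$.
Let $\Ga$ be the subgroup of those $U\in\Ga_0$ for which $UD\doteq D$. Put
$\La_t=L_{A_t}\La$.

\begin{lem}\label{compact}
The subgroup $\Ga$ has finite index in $\Ga_0$. If a sequence of lattices
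$\La_{t_k}$ is relatively compact, then along a subsequence
$A_{t_k}\in V_kU\Ga$, where $U\in\G$ is fixed and $V_k\to1$ in $G$. Moreover,
one can arrange that $A_{t_k}D\to UD$.
\end{lem}

\begin{proof}
If $L_U\La=\La$, then $UD_0$ is an eigendistribution of $W(\La)$, so
$W(v)U\in\Ga_0$ for some $v$. Thus $\Ga_0$ maps onto $\SL(\La)$. It also
contains $W(\La)$. By Parseval's identity for Fourier series,
$$\int_{\R^2/\La}|\lan W(v)D_0,\varphi\ran|^2dv=\|\varphi\|_2^2$$
for every Schwartz function $\varphi$. For $U\in\Ga_0$ the same identity holds
with $UD_0$ in place of $D_0$, since $U$ is unitary. Hence $UD_0\doteq D_0$.

For $U\in\Ga_0$ put $R=UW(0,1/r)U^{-1}$. Then $UD\doteq\sum c_jR^jD_0$ and
$R^rD_0=D_0$. Write $R\doteq W(v)W(l)$, where $l\in\La$ and $v$ belongs to a
fixed set of representatives of $r^{-1}\La/\La$. The operators $W(v)$ and
$W(l)$ commute up to an $r$th root of unity. Therefore
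$$R^jD_0=\zeta_j\kappa^jW(jv)D_0$$
for some scalar $\kappa$ and some $r$th roots of unity $\zeta_j$. Taking $j=r$
we get $\zeta_r\kappa^r\chi(rv)=1$, which leaves finitely many values for
$\kappa$. So the orbit $\Ga_0D$ is finite modulo scalars of modulus one. This
proves the first assertion.

If the lattices $\La_{t_k}$ are relatively compact, we can multiply $A_{t_k}$
on the right by an element of $\Ga_0$ to make its linear part bounded. We can
then multiply by an element of $W(\La)$ to make its translation part bounded.
Since $\Ga$ has finite index, a subsequence has the required form. Writing
$V_k$ in the above chart, we see that $A_{t_k}D\to UD$ up to scalars of modulus
one. These scalars converge along a further subsequence, and we absorb their
limit into $U$.
\end{proof}

\begin{lem}\label{unit}
The group $\Ga$ contains an element $C^{-1}A_TC$ with $C=C(y,z)$ and $T>0$ if
and only if $\al$ is quadratic and $\be\in\Q+\Q\al$.
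\end{lem}

\begin{proof}
By passing to powers we may replace $\Ga$ by $\Ga_0$. The second coordinate
identifies both $\La$ and $L_C\La$ with $\mm=\Z+2\al\Z$. By (\ref{conj}), the
eigenvalue of $CD_0$ corresponding to $\xi=l+2\al p\in\mm$ (with $l,p\in\Z$) is
$$\chi^*(\xi)=\pm e(-\be p-z\xi).$$
Put $u=e^T$. The condition $C^{-1}A_TC\in\Ga_0$ says that the map
$(p,\xi)\mapsto(u^{-1}p,u\xi)$ preserves $L_C\La$, and that
$\chi^*(u\xi)=\chi^*(\xi)$ for all $\xi\in\mm$.

Assume this condition. Then $u\mm=\mm$ and $u>1$, so $u$ is irrational. The
inclusions $u\in\mm$ and $2\al u\in\mm$ now give a quadratic equation for
$\al$. The character $(\chi^*)^2$ of $\mm$ is trivial on the subgroup
$(u-1)\mm$, which has finite index. So it has finite order. Evaluating it at
$1$ and at $2\al$ we get $z\in\Q$ and $\be+2\al z\in\Q$.

Conversely, let $\al$ be quadratic and choose $z\in\Q$ with
$\be+2\al z\in\Q$. Denote the conjugation of $\Q(\al)$ by a bar, and take
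$y=1/(4(\al-\bar\al))$. Then
$$L_C\La=\{(-2y\bar\xi,\xi):\ \xi\in\mm\}.$$
This lattice is preserved by the above map if $u>1$ is a unit of norm $1$ with
$u\mm=\mm$. Fix such a unit. The functions $\chi^*(u^j\xi)$, $j\in\Z$, take
values in a fixed finite group of roots of unity, and each is determined by
its values on a basis of $\mm$. So some positive power of $u$ preserves
$\chi^*$.
\end{proof}

\noindent{\it Step 5. Proof of (ii).}
Take $C$ and $T$ from Lemma~\ref{unit} and put $D^*=CD$. Then
$A_TD^*=e^{iy_0T}D^*$ for some real $y_0$. In particular, the family of
tempered distributions $A_tD^*$, $t\in\R$, is bounded. By (\ref{conj}) and
(\ref{flow}),
$$e^{-t/2}\theta_w(t)=\lan A_tD^*,\,C(-e^{-2t}y,e^{-t}z)w\ran.$$
The test function on the right has a Taylor expansion in powers of $e^{-t}$ in
the Schwartz topology, with constant term $w$. Hence for every $k\ge1$
\begin{equation}\label{expansion}
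e^{-t/2}\theta_w(t)=\sum_{j=0}^{k-1}e^{-jt}f_j(t)+O(e^{-kt})\qquad(t\ge0),
\end{equation}
where the $f_j$ are smooth, $f_j(t+T)=e^{iy_0T}f_j(t)$, and
$f_0(t)=\lan A_tD^*,w\ran$. The $j$th term contributes to (\ref{laplace}) the
meromorphic function
$$\left(1-e^{-(s-\frac12+j-iy_0)T}\right)^{-1}
\int_0^Tf_j(t)e^{-(s-\frac12+j)t}dt.$$
The remainder contributes a function holomorphic for $\re s>\frac12-k$. This
proves (ii).

\medskip
\noindent{\it Step 6. The case $K(\frac12)<\infty$.}
We return to the proof of (iii). Now $\si_0=\frac12$, and by (\ref{upper}) the
functions (\ref{flow}) are bounded. So (\ref{parseval}) remains true for
$\si=\frac12$, and its right-hand side tends to zero as $T\to\infty$.

Let us call a tempered distribution $E$ a {\it limit} if $A_{t_k}D\to E$ for
some sequence $t_k\to\infty$. For a limit $E$, dominated convergence shows
that
\begin{equation}\label{limitgap}
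\lan A_\tau E,w\ran\ \text{ is bounded in $\tau$, and }\
\int\lan A_\tau E,w\ran\psi(\tau)d\tau=0\ \text{ for }\psi\in\Psi.
\end{equation}
Suppose that a limit $E\in\G D$ vanishes on some interval $(0,x_0)$. Then
$\lan A_\tau E,w\ran=0$ for $\tau<\log x_0$. By Lemma~\ref{gap} this holds for
all $\tau$ and all $w$, which contradicts (\ref{support}). So it is enough to
find such a limit.

Assume first that the lattices $\La_t$, $t\ge0$, are not relatively compact.
By Mahler's criterion they contain arbitrarily short primitive vectors for
arbitrarily large $t$. Since $\al$ is irrational, such a vector has non-zero
second coordinate. Let us increase $t$ until this coordinate becomes $\pm1$. We
obtain times $t_k\to\infty$ and primitive vectors $(p_k,1)\in\La_{t_k}$ with
$p_k\to0$. Lattices of covolume one with such primitive vectors are relatively
compact. By Lemma~\ref{compact} we get a limit $E=UD$ with $(0,1)\in L_U\La$.
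It is an eigendistribution of $W(0,r)$, which is multiplication by $e(rx)$. So
its support lies in an arithmetic progression, and we are done.

Assume now that the lattices $\La_t$, $t\ge0$, are relatively compact. By
Lemma~\ref{compact} there is a sequence with $t_{k+1}\ge t_k+1$ and
$A_{t_k}\in V_kU\Ga$, where $V_k\to1$. For large $k$ write
$$V_{k+1}V_k^{-1}\doteq A_{\tau_k}B_kC_k,\qquad B_k=B(\eps_k,\de_k),\quad
C_k=C(y_k,z_k),$$
with all five parameters tending to zero. Then $t'_k=t_{k+1}-\tau_k$ is
greater than $t_k$ for large $k$, and
\begin{equation}\label{return}
A_{t'_k}\in B_kC_kA_{t_k}\Ga.
\end{equation}
If $B_k=1$, then by (\ref{conj}) the group $\Ga$ contains an element
$C(y',z')A_T$ with $T=t'_k-t_k>0$. Since
$$C(y,z)^{-1}A_TC(y,z)=C\bigl((e^{-2T}-1)y,(e^{-T}-1)z\bigr)A_T,$$
this element has the form considered in Lemma~\ref{unit}. That is impossible,
because we are not in case (ii). So $(\eps_k,\de_k)\ne(0,0)$.

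Define $h_k\to\infty$ by $e^{h_k}(|\eps_k|^{1/2}+|\de_k|)=1$. From
(\ref{return}) and (\ref{conj}) we get
$$A_{t'_k+h_k}D\doteq B(e^{2h_k}\eps_k,e^{h_k}\de_k)\,
C(e^{-2h_k}y_k,e^{-h_k}z_k)\,A_{t_k+h_k}D.$$
Apply Lemma~\ref{compact} to the times $t_k+h_k$, and pass to a subsequence
along which the parameters of $B$ and the implied scalars converge. We obtain a
limit $E\in\G D$ and a pair $(\eps_*,\de_*)\ne(0,0)$ such that a non-zero
multiple of $B(\eps_*,\de_*)E$ is also a limit. Hence (\ref{limitgap}) holds
for the difference
$$E'=\bigl(e(\eps_*x^2+\de_*x)-1\bigr)E.$$
By (\ref{limitgap}) and the Banach--Steinhaus theorem, the distributions
$A_\tau E$ are equicontinuous on $C_c^\infty(0,1)$. Therefore, as
$\tau\to-\infty$,
$$\lan A_\tau E',w\ran=
\bigl\lan A_\tau E,\bigl(e(\eps_*e^{2\tau}x^2+\de_*e^\tau x)-1\bigr)w\bigr\ran
=O(e^\tau).$$
By Lemma~\ref{gap}, $E'$ vanishes on $(0,\infty)$. The function
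$e(\eps_*x^2+\de_*x)-1$ has no zeros on a small interval $(0,x_0)$, so $E$
vanishes on this interval. This is the required limit.
\qed

\section{Remarks and examples}

\subsection{Poles on the critical line}
In case (i) the only possible pole is $s=1$. The functions in case (ii) are of
a different kind.

\begin{prop}
In case (ii) the function $Z$ has infinitely many poles on the line
$\re s=\frac12$.
\end{prop}

\begin{proof}
Let $R_m$ be the residue of $Z$ at $s_m=\frac12+i(y_0+2\pi m/T)$. By Step 5,
the Fourier expansion of the function $f_0$ in (\ref{expansion}) is
$$\lan A_tD^*,w\ran=\sum_mR_m\wt w(s_m)e^{(s_m-\frac12)t}.$$
If this sum is finite, then $D^*$ coincides on $(0,\infty)$ with the function
$\sum R_mx^{s_m-1}$, which tends to zero at infinity. But $D^*$ is an
eigendistribution of some $W(p,\xi)$ with $p>0$, so the modulus of this
function is periodic. Hence the function is zero, contrary to (\ref{support}).
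\end{proof}

\subsection{Other exponents}
In this subsection $a(n)$ need not be periodic. We assume only that
\begin{equation}\label{coeff}
a(n)\ll n^\eps\quad\text{and}\quad \sum_n|a(n)|^2n^{-1+\eps}=\infty
\qquad\text{for every }\eps>0.
\end{equation}
This holds for non-zero periodic coefficients, for Dedekind zeta functions, and
for the normalized coefficients of holomorphic newforms. It is not affected by
multiplying the $a(n)$ by numbers of modulus one, so the phase below may
contain further fixed terms.

\begin{prop}
Assume (\ref{coeff}), let $\la>1$, and put
$$Z(s)=\sum_{n\ge1}a(n)e(\al n^\la+\be n)n^{-s}.$$

\noindent
(a) For almost all $(\al,\be)$ the function $Z$ is holomorphic for
$\re s>\frac12$ and has the line $\re s=\frac12$ as a natural boundary.

\noindent
(b) If $\la\ge3$ is an integer, the same holds for every fixed $\be$ and almost
all $\al$.

\noindent
(c) For every fixed $\be$ and all $\al$ outside a meagre set, $Z$ has a
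vertical natural boundary in the strip $\frac12\le\re s\le1$.
\end{prop}

\begin{proof}
Define $\theta_w$ as in Step 1, with $n^\la$ in place of $n^2$. Let $w$ range
over a countable family whose Mellin transforms have no common zero. We include
in it a function equal to $1$ on $[\frac14,\frac34]$. For $\theta=\theta_w$ the
integral in Lemma~\ref{window} is a finite sum
$$P(s,T)=\sum_nb_ne(\al n^\la+\be n),\qquad b_n=a(n)n^{-s}k_T(n/N),$$
where $N=e^T$ and
$$k_T(x)=\int_{-cT}^{cT}w(xe^{-\tau})(xe^{-\tau})^se^{-4\tau^2/(c^2T)}d\tau.$$
For fixed $s$ the functions $k_T$ are uniformly bounded. They converge to the
constant $\wt w(s)$ in $C^\infty$ on compact subsets of $(0,\infty)$. For large
$T$ we have $b_n=0$ unless $N^{1-2c}\le n\le N^{1+2c}$.

(a) The mean square of $\theta_w(t)$ in $\be$ is $O(e^{(1+\eps)t})$ for every
$\eps>0$. So for almost all $(\al,\be)$ the integrals (\ref{laplace}) converge
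absolutely for $\re s>\frac12$. It remains to show that for fixed
$s_0\in\frac12+i\Q$ the function $Z$ is almost never holomorphic at $s_0$.

Take $s=s_0$, choose $w$ with $\wt w(s_0)\ne0$, and let $c$ be small in terms
of $\la$. By (\ref{coeff}) there is a sequence of $T\to\infty$ along which
$V=\sum|b_n|^2\ge N^{-o(1)}$. Put $X_T=|P(s_0,T)|^2/V$. Distinct frequencies
$n^\la$ in $P$ differ by at least a fixed positive power of $N$. Hence
$X_T\to1$ as a distribution in $(\al,\be)$.

We claim that $X_T$ is bounded in $L^2_{\rm loc}$. Integrate $|P|^4$ over
$\be\in[0,1]$, and over $\al$ against a non-negative Schwartz weight whose
Fourier transform has compact support. The only quadruples which contribute
are those with
$$n_1+n_2=n_3+n_4,\qquad n_1^\la+n_2^\la-n_3^\la-n_4^\la=O(1).$$
The ones with $\{n_1,n_2\}=\{n_3,n_4\}$ contribute $O(V^2)$. For the others,
the second expression is a second difference of $x^\la$ with non-zero steps
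$n_1-n_3$ and $n_3-n_2$. So
$$0<|n_1-n_3||n_3-n_2|\ll N^{2-\la+O(c)},$$
and there are $\ll N^{3-\la+O(c)}$ such quadruples. Each contributes
$\ll N^{-2+O(c)}$. For small $c$ their total is $o(V^2)$, which proves the
claim.

It follows that $X_T\to1$ weakly in $L^2_{\rm loc}$. By Egorov's theorem the
set on which $X_T\to0$ pointwise has measure zero. By Lemma~\ref{window}, this
set contains almost all pairs for which $Z$ is holomorphic at $s_0$.

(b) Repeat the argument, taking all averages over $\al\in[0,1]$. The bound for
the fourth moment now follows from a theorem of Hooley \cite{Ho} (for $\la=3$)
and of Skinner and Wooley \cite{SW}: for some $\gamma>0$ the equation
$n_1^\la+n_2^\la=n_3^\la+n_4^\la$ has $O(X^{2-\gamma})$ solutions in positive
integers $n_i\le X$ with $\{n_1,n_2\}\ne\{n_3,n_4\}$.

(c) For a family of continuous functions of $\al$, the set where all of them
are bounded by a given integer is closed, so its boundary is nowhere dense.
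Hence, outside a meagre set, boundedness of the family at $\al$ implies uniform
boundedness near $\al$. Take $\al$ for which this holds for each of the
countably many families
$$\{e^{-\si t}\theta_w(t)\}_{t\ge0}\quad(\si\in\Q),\qquad
\{P(s,T)\}_{T\ge1}\quad(s\in\Q+i\Q,\ c=\tfrac14).$$

Let $\si_1\le1$ be the infimum of those $\si$ for which every $\theta_w(t)$ is
$O(e^{\si t})$ at this $\al$. Then $Z$ is holomorphic for $\re s>\si_1$. For
rational $\si>\si_1$ the bound on $\theta_w$ is uniform near $\al$. Integrating
$|\theta_w|^2$ against a smooth weight supported near $\al$, we get
$$\sum_n|a(n)w(ne^{-t})|^2\ll e^{2\si t}.$$
By (\ref{coeff}) this forces $\si_1\ge\frac12$.

Suppose that $Z$ is holomorphic at a point $s_0$ with $\re s_0=\si_1$, and
choose $w$ with $\wt w(s_0)\ne0$. By Lemma~\ref{window} there is $s\in\Q+i\Q$
with $\re s<\si_1$ and $\wt w(s)\ne0$ for which $P(s,T)$ is bounded at $\al$.
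It is therefore uniformly bounded near $\al$. For any $w'$ in our family and
large $T$ we have
$$e^{-sT}\theta_{w'}(T)=\sum_nb_nm_T(n^\la/N^\la)e(\al n^\la+\be n),\qquad
m_T(x^\la)=\frac{w'(x)x^s}{k_T(x)},$$
and the functions $m_T$ converge in $C_c^\infty(0,\infty)$. So this sum is the
convolution in $\al$ of $P(s,T)$ with a kernel of bounded $L^1$-norm. The mass
of the kernel outside any neighborhood of zero is smaller than every power of
$N$, while $P(s,T)$ is everywhere bounded by a power of $N$. Thus
$e^{-sT}\theta_{w'}(T)$ is bounded for all $w'$, which contradicts the
definition of $\si_1$.
\end{proof}

\subsection{Examples}
We return to the series of the main theorem and take $a(n)=1$.

\medskip
\noindent
1. Let $2\al=\varphi=\frac{1+\sqrt5}2$ and $\be=0$. In Lemma~\ref{unit} we can
take $z=0$, and then $\chi^*(l+p\varphi)=(-1)^{lp}$. The unit $\varphi^6$ has
norm $1$ and is congruent to $1$ modulo $2$, so we can take $T=6\log\varphi$.
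Thus $\sum e^{\pi i\varphi n^2}n^{-s}$ is meromorphic in $\C$. It has
infinitely many poles on the critical line, and they lie in a progression with
difference $\pi i/(3\log\varphi)$.

\medskip
\noindent
2. The critical line is a natural boundary for $\sum e(\sqrt[3]2\,n^2)n^{-s}$
and for $\sum e(\sqrt2\,n^2+\sqrt3\,n)n^{-s}$. On the other hand,
$\sum e(\sqrt2\,(n^2+n))n^{-s}$ is meromorphic in $\C$.

\medskip
\noindent
3. Let $\al$ be irrational and $\be=0$. The pairs with $\be'\ne0$ and $g\ne0$
have $H\le q$, so they do not affect $\si_0$. For $\be'=0$ we have $g=0$ if
$q\equiv2\pmod4$, and $|g|\asymp q^{-1/2}$ otherwise. Hence
$$\si_0=\max\left(\tfrac12,\,1-1/\mu'\right),$$
where $\mu'$ is the exponent of approximation of $\al$ by reduced fractions
with $q\not\equiv2\pmod4$. Every value in $[\frac12,1]$ occurs. The same
exponent governs the pointwise regularity of Riemann's function
$\sum n^{-2}\sin(2\pi n^2x)$, as Jaffard showed in \cite{Ja}.

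\medskip
\noindent
4. Fix any irrational $\al$. The mean square of $\theta_w(t)$ in $\be$ is
$O(e^t)$, so for almost all $\be$ the function $Z$ is holomorphic for
$\re s>\frac12$. By the main theorem its natural boundary is then the critical
line. Comparing with example 3, we see that the position of the boundary does
depend on $\be$.

\end{document}
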